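# Kramers's turnover problem with correlated round trips

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape rate of a Brownian particle from a potential well is derived for non-Markovian noise in the limit of a high barrier. The result covers weak to strong friction, and correlation times up to any fixed multiple of the period of the escaping orbit. Existing turnover theories treat the energy changes on successive round trips through the well as independent. Here their correlations are kept, and the resulting formula is proved from the generalized Langevin equation. For memory kernels with a cusp it reduces to the formula of Pollak, Grabert and Hänggi. For the Gaussian kernel it differs at leading order: their formula can overestimate the rate, and the energy-diffusion formula underestimate it, by factors exponential in the squared correlation time. The exponent is computed exactly.

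## 1. Introduction

Chemical reactions, the switching of Josephson junctions and nucleation in hot matter all proceed by thermally activated escape from a metastable state. Kramers [1] modeled such processes by a Brownian particle in a well of frequency $\omega_a$. If the barrier $E_b$ is large compared with the temperature $T$, the rate is

$$k=\kappa\,k_{\rm TST},\qquad k_{\rm TST}\simeq\frac{\omega_a}{2\pi}e^{-E_b/T}. \tag{1}$$

The transmission coefficient $\kappa$ rises at weak friction and falls at strong friction. Finding the whole curve is the turnover problem [2].

For noise with a finite correlation time, the strong-friction side was solved by Grote and Hynes [3] and by Hänggi and Mojtabai [4], and the weak-friction limit in Refs. [5]. Mel'nikov and Meshkov (MM) [6] obtained the turnover for white noise, and Pollak, Grabert and Hänggi (PGH) [7] extended it to memory friction. Later work refined the energy loss [8] and rederived the MM formula from recrossing trajectories [9]. In all these turnover theories the energies at successive visits to the barrier form a Markov chain. The mathematical proofs of the prefactor in Refs. [10–12] concern finite-dimensional Markov processes at fixed friction, and so do not reach the turnover.

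Schüller et al. [13] computed $\kappa$ numerically for three non-Markovian correlation functions. They had analytic formulas for only one of them, and only on the two flanks of the curve. They observed that a longer correlation time acts like a weaker friction, and left the analytic treatment of the Gaussian correlation function open.

The present work derives one formula for the whole curve, for a class of kernels that contains all three. Its new element is a depopulation factor that includes the correlations between round trips. The formula shows when PGH theory is asymptotically exact and supplies the rate when it is not. To my knowledge, it is also the first turnover formula with memory to be proved from the equation of motion.

Sec. 2 specifies the noise. Sec. 3 states the rate formula and then derives it. Sec. 4 applies it to the model of Ref. [13], and Sec. 5 concludes. The mass, the barrier frequency $\omega_b$ and $k_B$ are set to one. The letters $c,C$ denote positive constants that may change from line to line.

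## 2. Colored noise

The noise is a centered stationary Gaussian process with

$$\langle\xi(t)\xi(0)\rangle=T\,\Gamma(t),\qquad \Gamma(t)=\Gamma_0K(t/\tau). \tag{2}$$

The shape $K$ is even, with $K(0)=1$. It is twice continuously differentiable on $[0,\infty)$, and $K,K',K''$ decay exponentially. Its Fourier transform obeys $\tilde K(\nu)>0$ for $\nu\ne0$. Since $\tilde K$ is analytic, $\tilde K(\nu)\ge c\nu^{2l}$ near zero for some integer $l\ge0$.

The correlation functions $C_1,C_2,C_3$ of Ref. [13] have the shapes

$$K_1=e^{-|u|},\qquad K_2=e^{-u^2},\qquad K_3=(1-|u|)e^{-|u|}, \tag{3}$$

with transforms $2/(1+\nu^2)$, $\sqrt\pi e^{-\nu^2/4}$ and $4\nu^2/(1+\nu^2)^2$. The first and third have a *cusp*, $K'(0^+)<0$. The second is *smooth*, $K'(0)=0$.

One standard estimate will be used repeatedly. If a centered Gaussian process has $\langle\zeta^2\rangle\le1$ and $\langle(\zeta(t)-\zeta(s))^2\rangle\le C|t-s|$, the Dudley and Borell inequalities [14] give

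$$\Pr\Big[\sup_{[0,1]}|\zeta|>z\Big]\le Ce^{-z^2/4}. \tag{4}$$

## 3. Kramers's escape rate problem

### 3.1. Model

Let $q$ be the distance from the barrier top, counted positive towards the well. The generalized Langevin equation is

$$\ddot q=-U'(q)+F(t),\qquad F(t)=\xi(t)-\int_0^t\Gamma(t-s)\dot q(s)\,ds. \tag{5}$$

Particles are absorbed at $q=-q_{\rm abs}<0$. As in Ref. [13], the top is parabolic: with a suitable unit of length, $U=-q^2/2$ on $[-q_{\rm abs},1]$. The well is general. It is assumed that $U'$ is Lipschitz, that $U<0$ between the top and a simple turning point, and that beyond this point $U$ is positive and grows at least linearly. The energy $E=\dot q^2/2+U$ obeys $\dot E=\dot qF$. The high-barrier limit is $T\to0$ at fixed $U$.

Initially $(q,\dot q)$ is Boltzmann distributed on $q>0$ and independent of $\xi$. Let $\chi(t)$ be the event that $q(t)>0$ and the particle has not been absorbed, and let $n_a(t)$ be its probability.

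To compute $\dot n_a$, make $U$ confining beyond the sink. With unrestricted Boltzmann data, $q(t)$ is then stationary, because Eq. (5) describes a particle in equilibrium with an oscillator bath [15]. Hence $n_a(t+h)$ is proportional to the equilibrium probability that $q(-h)>0$, $q(t)>0$, and $q>-q_{\rm abs}$ on $[-h,t]$. Differentiating at $h=0$ pins $q(0)$ to the top with weight $-\dot q(0)$. This gives the reactive-flux formula [2,9,16]

$$\kappa(t):=-\frac{\dot n_a(t)}{k_{\rm TST}}={\Pr}_+[\chi(t)]-{\Pr}_-[\chi(t)]. \tag{6}$$

Here $k_{\rm TST}$ is the exact one-way equilibrium flux. In the ensembles $\Pr_\pm$ the particle starts at $q=0$ with velocity $w=\pm\sqrt{2Te_0}$, where $e_0$ is exponentially distributed with mean one and independent of $\xi$. Since $|\dot n_a|\le k_{\rm TST}$, one has $n_a\to1$ at all times considered below. The steady-state rate is therefore given by the plateau of $\kappa(t)$.

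### 3.2. Turnover theory and its extension

Let $q_0(t)$ be the undamped orbit of zero energy, with its turning point at $t=0$. If it spends the time $t_w$ in $q>1$, then $q_0=e^{t_w/2-|t|}$ for $|t|\ge t_w/2$. The period at energy $-T$ is, up to $O(T)$,

$$P=t_w+\ln(2/T). \tag{7}$$

The work done by the noise on a round trip centered at time $t$, in units of $T$, and its correlation function are

$$f(t)=\frac1T\int\dot q_0(s-t)\,\xi(s)\,ds,\qquad R(t)=\langle f(t)f(0)\rangle. \tag{8}$$

By Eq. (2), the frictional loss on $n$ round trips of spacing $P$ is, in the same units,

$$\delta_n=\frac12\sum_{i,j=1}^nR\big((i-j)P\big),\qquad\delta:=\delta_1. \tag{9}$$

Let $\hat\Gamma$ be the Laplace transform of $\Gamma$. The Grote–Hynes factor $\lambda$ is the positive root of $\lambda^2+\lambda\hat\Gamma(\lambda)=1$. PGH theory multiplies it by

$$\Upsilon_{\rm MM}(\delta)=\exp\Big[-\sum_{n\ge1}\frac1n\,{\rm erfc}\frac{\sqrt{n\delta}}2\Big], \tag{10}$$

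which behaves as $\delta$ for $\delta\to0$ [6]. Their energy loss is that of the unstable normal mode, and it reduces to $\delta$ at weak coupling.

**Main result.** Define

$$S_n=\sum_{j=1}^nf(jP)-\delta_n,\qquad \Upsilon=\Pr\big[e_0+S_n<0\ \text{ for all }n\ge1\big]. \tag{11}$$

*Fix $U$, $K$ and arbitrary positive numbers $\tau_{\min},\theta_{\max},\delta_{\min},r$. There is an $\varepsilon>0$ such that, as $T\to0$,*

$$\boxed{\ \kappa(t)=\lambda\,\Upsilon\,[1+o(1)]\ } \tag{12}$$

*uniformly for*

$$\tau_{\min}\le\tau\le\theta_{\max}P,\qquad\delta\ge\delta_{\min},\qquad\Gamma_0\le P^r,\qquad P^{r+3}\le t\le T^{-\varepsilon}. \tag{13}$$

*If $\Gamma_0\le T^{0.99}$, a range that contains the whole turnover of $\Upsilon$, Eq. (12) holds up to $t_{\max}=\exp(T^{-\varepsilon})$.*

The Gaussian sequence $S_n$ has mean $-\delta_n$ and covariance $\delta_i+\delta_j-\delta_{|i-j|}$, with $\delta_0=0$. Thus $\Upsilon$ is fixed by the losses $\delta_n$. In extreme-value theory this quantity is known as a generalized discrete Pickands constant [17].

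Let $\Upsilon_N$ be the probability in Eq. (11) with $n$ restricted to $n\le N$. Appendix B shows that $\Upsilon$ is monotone in the sequence $(\delta_n)$, that it equals $\Upsilon_{\rm MM}(\delta)$ when $\delta_n=n\delta$, and that

$$0\le\Upsilon_N-\Upsilon\le\sum_{n>N}{\rm erfc}\big(\sqrt{\delta_n}/2\big). \tag{14}$$

Three properties of $R$ are proved in Appendix A. The first is

$$\frac{c\,\Gamma_0}{T\tau^2}\le\delta\le\frac{C\,\Gamma_0}T,\qquad|R^{(j)}(t)|\le C\delta\,e^{-c|t|/\tau}\quad(0\le j\le4). \tag{15}$$

Second, if $\tau/P\to\theta$ and $t/P\to u\ne0$, then

$$\frac{R(t)}{R(0)}\to\rho(u)=\begin{cases}K''(u/\theta)/K''(0),&K\text{ smooth and }\theta>0,\\0,&\text{otherwise.}\end{cases} \tag{16}$$

Set $\rho(0)=1$. Third, for small $T$ and $P/2\le p'\le2P$, all eigenvalues of the matrices $R((i-j)p')$ lie in $[2c_0\delta,C\delta]$, with a constant $c_0>0$. In particular,

$$c_0\delta n\le\frac12\sum_{i,j=1}^nR\big((i-j)p'\big)\le C\delta n. \tag{17}$$

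The finite Gaussian integrals $\Upsilon_N$ therefore converge exponentially fast. Moreover $\Upsilon\ge\Upsilon_{\rm MM}(c_0\delta_{\min})>0$, and $\Upsilon\to1$ as $\delta\to\infty$.

For the derivation take $\varepsilon=0.004/(2l+5)$. By Eq. (4), the bounds

$$|w|\le T^{1/2-\varepsilon},\qquad|\xi(t)|\le\sqrt{\Gamma_0T}\;T^{-\varepsilon}\,(1+|t|/t_{\max})\ \text{ for all }t \tag{18}$$

fail with a probability smaller than any power of $T$. They are assumed in all pathwise estimates below.

### 3.3. Derivation in the spatial-diffusion regime

Let $\Gamma_0>T^{0.99}$. Then $\delta\to\infty$ and $\Upsilon\to1$, so the claim is $\kappa(t)/\lambda\to1$. The linear step follows the known barrier analysis [3,7]. What must be added is that the particle does not come back from the well.

**Leaving the barrier.** Until $q$ reaches $1$ or $-q_{\rm abs}$,

$$q(t)=w\,h(t)+\int_0^th(t-s)\xi(s)\,ds,$$

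where

$$\hat h(s)=\frac1{D(s^2)},\qquad D(z)=z-1+\int\frac{d\nu}{2\pi}\frac{z\,\tilde\Gamma(\nu)}{z+\nu^2}.$$

The function $D$ maps the upper half-plane into itself, behaves as $z$ at infinity, and increases on $z>0$. Hence $1/D(z)=\int\mu(dx)/(z-x)$, with a probability measure $\mu$ on $(-\infty,0]\cup\{\lambda^2\}$. The weight at $\lambda^2$ is $A=1/D'(\lambda^2)$, and $A\ge\lambda^2$ because $zD'\le D+1$. Inverting the transform gives

$$\Big|h(t)-\frac A{2\lambda}e^{\lambda t}\Big|\le t+\frac1\lambda .$$

Also $1\le\lambda(1+C\Gamma_0\tau)$, so $\lambda\ge cP^{-r-1}$. With Eq. (18), it follows for $t\le P^{r+3}$ that

$$q(t)=\frac A{2\lambda}Ze^{\lambda t}+O(T^{0.4}),\qquad Z=w+\int_0^\infty e^{-\lambda s}\xi(s)\,ds. \tag{19}$$

For Maxwell-distributed $w$, one has $\langle Z^2\rangle=T(1+\hat\Gamma(\lambda)/\lambda)=T/\lambda^2$ and $\langle wZ\rangle=T$. The correlation coefficient of $w$ and $Z$ is therefore $\lambda$. With $\Theta$ the step function,

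$${\Pr}_+[Z>0]-{\Pr}_-[Z>0]=\frac{\langle w\,\Theta(Z)\rangle}{\langle w\,\Theta(w)\rangle}=\lambda. \tag{20}$$

By the Cauchy–Schwarz inequality, $\Pr_\pm[|Z|<T]=O(T^{1/4})$. Outside this event, within a time $O(P^{r+2})$, the particle is absorbed if $Z<0$ and reaches $q=1$ if $Z>0$.

**No return.** Suppose that a particle with $Z>0$, after reaching $q=1$, first returns to $q=0$ at a time $t\le T^{-\varepsilon}$. Its energy balance is

$$E(s)=\frac{w^2}2-Q(s)+\int_0^s\dot q\,\xi\,du,\qquad Q(s)=\frac12\int_0^s\!\!\int_0^s\Gamma(u-v)\dot q(u)\dot q(v)\,du\,dv\ge0.$$

Together with Eq. (18), this bounds $|\dot q|$ by a constant. Since $E(t)\ge0$, it also gives $Q(t)\le C\sqrt{\Gamma_0T}\,T^{-2\varepsilon}$.

For a lower bound, extend $q$ by zero outside $[0,t]$. This path is continuous, stays above $-CT^{0.4}$, and reaches $1$ with bounded speed. Its Fourier transform therefore has ${\rm Re}\,\tilde q(\nu)\ge c$ for $|\nu|\le T^\varepsilon$. Consequently

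$$Q(t)=\int\frac{d\nu}{4\pi}\,\tilde\Gamma(\nu)\,\nu^2|\tilde q(\nu)|^2\ge c\,\Gamma_0T^{(2l+3)\varepsilon}.$$

The two bounds imply $\sqrt{\Gamma_0/T}\le CT^{-0.004}$, which contradicts $\Gamma_0>T^{0.99}$. Thus $\kappa(t)=\lambda+O(T^{1/4})$, and Eq. (12) follows.

### 3.4. Derivation in the turnover regime

Let $\Gamma_0\le T^{0.99}$. Then $\lambda\to1$ and $\delta\le CT^{-0.01}$. Since $\Upsilon$ is bounded below, it suffices to show $\kappa(t)-\Upsilon\to0$. As long as the energy stays bounded, Eq. (18) gives $|F|\le T^{0.98}$ up to time $2t_{\max}$.

**Reduction to a map.** The motion is first reduced to a separatrix map [18] with memory. Let the $n$-th entry into $q>1$ occur at $t_n-t_w/2$ and the following exit at $s_n$. Read off the energy at $r_n=s_n+\frac14\ln(1/T)$, and put $e_n=E(r_n)/T$ and $r_0=0$. Assume $e_0\ge T^{0.01}$, which has probability tending to one.

The claim is that a particle with $w<0$ is absorbed within a time $CP$, while for $w>0$

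$$\begin{aligned}e_n-e_{n-1}&=f(t_n)-\delta-\sum_{j<n}R(t_n-t_j)+O(T^{1/6}),\\ t_{n+1}-t_n&=P-\ln|e_n|+O(T^{1/6}),\end{aligned} \tag{21}$$

with $t_1=(P-\ln e_0)/2+O(T^{1/6})$. The errors are uniform in $n$. The iteration continues, with $q>0$, as long as $-T^{-0.1}\le e_n\le-T^{0.01}$. If $e_n\ge T^{0.01}$, the particle is absorbed within a further time $CP$.

To prove this, use $a_\pm=q\pm\dot q$ on the parabolic top, where

$$\dot a_\pm=\pm(a_\pm+F),\qquad E=-\tfrac12a_+a_-.$$

At the start, $a_+=e^t[w+O(T^{0.98})]$ and $a_-=O(|w|)$. This gives the statements about $w<0$ and $t_1$.

In the stated range $|E|\le2T^{0.9}$. By Gronwall's inequality, each passage through $q>1$ follows $q_0(t-t_n)$ within $O(T^{0.9})$ in position and velocity. Thus $s_n=t_n+t_w/2+O(T^{0.9})$. Afterwards, with $u=t-s_n$,

$$a_-=2e^{-u}+O(T^{0.9}),\qquad a_+=e^u\alpha(u),\qquad\alpha(u)=a_+(s_n)+\int_0^ue^{-v}F(s_n+v)\,dv=O(T^{0.9}).$$

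At the reading time $e^{-u}=T^{1/4}$, so $Te_n=-\alpha+O(T^{1.55})$. After that, $\alpha$ changes by at most $T^{1/4}T^{0.98}$. For $|e_n|\ge T^{0.01}$ and $t\ge r_n$ this yields

$$a_+=-Te_n\,e^u\,[1+O(T^{1/5})].$$

If $e_n>0$, the particle runs into the sink. If $e_n<0$, then $q\ge c\sqrt{T|e_n|}$ throughout, and $q=1$ is reached at $u=\ln(2/T|e_n|)+O(T^{1/5})$. This is the second line of Eq. (21).

The same expressions show that

$$\dot q(t)=\sum_{j\le n}\dot q_0(t-t_j)+O(T^{1/5}),\qquad0\le t\le r_n.$$

Insert this into $T(e_n-e_{n-1})=\int_{r_{n-1}}^{r_n}\dot qF\,dt$, both for the factor $\dot q$ and inside the memory integral. On this interval only the pulse $j=n$ exceeds $O(T^{1/4})$. Its tails outside the interval have integral $O(T^{1/4})$. Up to an error $O(PT^{1/5}T^{0.98})$, the energy change is therefore

$$Tf(t_n)-\sum_{j\le n}\iint_{s<t}\dot q_0(t-t_n)\,\Gamma(t-s)\,\dot q_0(s-t_j)\,ds\,dt.$$

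The term $j=n$ equals $T\delta$. For $j<n$, dropping the restriction $s<t$ gives $TR(t_n-t_j)$. The total cost of doing so is $O(\Gamma_0PT^{1/2})$, since the pulses are at least $P/2$ apart. This proves the first line.

**The first $N$ round trips.** Put $y_n=-e_n/\delta$ and $p=P-\ln\delta$, so that the spacings are $p-\ln|y_n|$. To prove uniform convergence, it is enough to consider sequences $T\to0$ along which

$$\tau/P\to\theta,\qquad\delta\to\delta_*\in[\delta_{\min},\infty],\qquad p/P\to u_*\in[0.99,1].$$

Fix $N$, and first iterate Eq. (21) without error terms and regardless of the signs of $e_n$. Each $t_n$ is then a function of $e_0$ and of the earlier values $g_j=f(t_j)/\sqrt\delta$. By successive conditioning, the joint density of $g_1,\dots,g_N$ is the Gaussian expression with covariance $R(t_i-t_j)/\delta$, in which these functions $t_i$ are inserted.

For almost every fixed $(e_0,g)$, induction on $n$ with Eq. (16) shows that $(t_i-t_j)/P\to(i-j)u_*$, and that $y_n$ tends to the nonzero limit

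$$y_n^*=\sum_{i,j\le n}\rho\big((i-j)u_*\big)-\frac{g_1+\dots+g_n}{\sqrt{\delta_*}}-\frac{e_0}{\delta_*}. \tag{22}$$

The density thus converges almost everywhere to the nondegenerate Gaussian density with covariance $2\rho((i-j)u_*)$. By Scheffé's lemma, the distributions converge.

The error terms do not change this limit. With probability tending to one, $1/P\le|y_n|\le P$ for $n\le N$, and $|\dot f|\le P\delta$ on $[0,2NP]$ by Eqs. (4) and (15). Each step then amplifies an error by at most $CP^2$, and $P^{2N}T^{1/6}=o(1/P)$.

If $\delta_*<\infty$, then $u_*=1$, and $-\delta_*y_n^*$ has the limiting joint law of $e_0+S_n$. If $\delta_*=\infty$, then $y_n^*\ge c_0n$ and $\Upsilon_N\to1$. In both cases

$${\Pr}_+[\text{the particle survives }N\text{ round trips}]-\Upsilon_N\to0. \tag{23}$$

Furthermore, $y_n^*/n$ converges almost surely to a constant of at least $c_0$, because $g_1+\dots+g_n$ is Gaussian with variance $O(n)$. Hence the survivors obey

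$$y_N\ge c_0N/2,\qquad|t_N-t_1-(N-1)p|\le N^2, \tag{24}$$

except with a probability that vanishes when first $T\to0$ and then $N\to\infty$.

**Descent into the well.** Call a time $s$ *$b$-regular* if both of the following hold:

1. $|f|+|\dot f|\le b\delta$ within distance $b^2$ of each point $s+jp$, $0\le j\le b$.
2. $\sum_{j=1}^bf(s+jp')\le c_0b\delta/2$ for every $p'\in[p-7\ln b,\,p]$.

Let $Y=T^{-0.05}$ and $b^6\le2Y$. A given unit interval contains an irregular time with probability at most $Ce^{-cb}$. For condition 1 this follows from Eq. (4). In condition 2 the sum has variance at most $Cb\delta$, so it exceeds $c_0b\delta/4$ with probability at most $e^{-cb}$. Apply this on a grid of mesh $b^{-3}$ in $(s,p')$. By condition 1, moving off the grid changes the sum by only $O(\delta)$.

Now let $y_n\le2Y$ be large, put $b=\lfloor y_n^{1/6}\rfloor$, and suppose $t_n$ is $b$-regular. By induction, each of the next $b$ steps changes $y$ by at most $Cb$. Within this block $\ln y$ therefore changes by $O(b^{-4})$, and

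$$t_{n+j}=t_n+jp'+O(b^{-3}),\qquad p'=p-\ln y_n.$$

Replacing the true times by this progression changes $y_{n+b}-y_n$ by $O(1)$. By Eq. (15), all pulses before the block together also contribute $O(1)$. Eq. (17) and condition 2 then give

$$y_{n+b}-y_n\ge c_0b-\tfrac12c_0b-C\ge\tfrac14c_0b. \tag{25}$$

Start from Eq. (24) and repeat this block by block. At the beginning of each block $y_n\ge c_0n/4$. Hence $n\le Cb^6$ and $|t_n-t_1-(n-1)p|\le Cb^{12}$. All blocks of length $b$ therefore start within a collection of $Cb^{18}$ unit intervals fixed by $e_0$. The probability of ever meeting an irregular start is at most

$$\sum_{b\ge cN^{1/6}}Cb^{18}e^{-cb},$$

which vanishes as $N\to\infty$. Outside this event, every survivor reaches the depth $Y$.

**Persistence.** Block lengths at depths between $Y/2$ and $2Y$ are of order $T^{-1/120}\gg T^{-\varepsilon}$. With probability tending to one, all times up to $t_{\max}$ are regular for all these lengths.

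Let $y(t)=-E(t)/(T\delta)$, so that $|\dot y|\le CT^{-0.02}$. Suppose that, after reaching $Y$, it first falls to $Y/2$ at a time $t_*\le t_{\max}$. Let $s_*$ be the last earlier time with $y=Y$. On $[s_*,t_*]$ one has $cT^{0.95}\le|E|\le CT^{0.94}$.

On the parabolic top $a_+\ge|E|\gg|F|$, so $a_+$ grows exponentially. The particle therefore makes a new entry into $q>1$ within a time $CP$ of $s_*$. After a further time $P^3$, the history before that entry contributes only $O(e^{-cP^2})$ to $F$, and Eq. (21) applies again.

During this waiting time, and during any single block, $y$ changes by $o(Y)$. By Eq. (25), every block increases $y$. Hence $y\ge Y[1-o(1)]$ up to $t_*$, a contradiction. The energy thus stays negative, and $q$ positive, until $t_{\max}$.

Combining this with Eqs. (6), (14) and (23), and letting $T\to0$ and then $N\to\infty$, completes the proof of Eq. (12).

## 4. Steady-state rate as a function of damping and correlation time

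### 4.1. Piecewise parabolic potential

In the present units, the potential of Ref. [13] has $E_b=1$ and $U=(q-2)^2/2-1$ for $q\ge1$. Then $q_0=2+\sqrt2\cos t$ for $|t|\le3\pi/4$, and

$$P=\frac{3\pi}2+\ln\frac{2E_b}T.$$

The function $q_0-\ddot q_0$ equals $2(1+\sqrt2\cos t)$ on that interval and vanishes outside it. Its Fourier transform gives $\tilde q_0$, and Eq. (9) becomes

$$\delta_n=\frac{4E_b}{\pi T}\int_{-\infty}^\infty d\nu\;\tilde\Gamma(\nu)\left[\frac{\sin\frac{3\pi\nu}4+\nu\cos\frac{3\pi\nu}4}{1-\nu^4}\right]^2\frac{\sin^2(n\nu P/2)}{\sin^2(\nu P/2)}. \tag{26}$$

Eqs. (11), (12) and (26) determine the rate for all three correlation functions.

They also establish the trend observed in Ref. [13]. Fix the damping rate $\beta=\int_0^\infty\Gamma\,dt$. For $C_1$ and $C_2$, $\tilde\Gamma$ equals $2\beta/(1+\tau^2\nu^2)$ and $2\beta e^{-\tau^2\nu^2/4}$. Both decrease with $\tau$, so every $\delta_n$ decreases, and hence so does $\Upsilon$. The transform

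$$\hat\Gamma(s)=\beta\,\frac{\int_0^\infty K(u)e^{-s\tau u}du}{\int_0^\infty K(u)\,du}$$

also decreases with $\tau$, so $\lambda$ increases. A longer correlation time therefore moves both factors in the same direction as a smaller $\beta$.

### 4.2. Correlation functions $C_1$ and $C_3$

For a kernel with a cusp, Eq. (16) gives $\delta_n/\delta\to n$. By Eqs. (14) and (17),

$$\kappa=\lambda\,\Upsilon_{\rm MM}(\delta)\,[1+o(1)] \tag{27}$$

throughout the range (13), even when the memory spans many round trips. The same holds for smooth kernels if $\tau/P\to0$. This proves the PGH formula in these cases.

### 4.3. Correlation function $C_2$

Let $T\to0$ at fixed $\delta$ and fixed $\theta=\tau/P>0$. Then $\kappa\to\Upsilon(\delta,\theta)$, the factor (11) formed with

$$\delta_n=\delta\sum_{i,j=1}^n\rho(i-j),\qquad\rho(j)=\Big(1-\frac{2j^2}{\theta^2}\Big)e^{-j^2/\theta^2}. \tag{28}$$

By Poisson summation, the loss per round trip in a long sequence is

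$$\bar\delta=\lim_{n\to\infty}\frac{\delta_n}n=4\pi^{5/2}\theta^3\,\delta\sum_{j\ge1}j^2e^{-\pi^2j^2\theta^2}. \tag{29}$$

Two limits can be evaluated exactly:

$$\lim_{\delta\to0}\frac{\Upsilon(\delta,\theta)}{\bar\delta}=1, \tag{30}$$

$$\lim_{\theta\to\infty}\frac{\ln\Upsilon(\delta,\theta)}{\theta^2}=\begin{cases}-\big(\pi-\sqrt{\delta/2}\big)^2,&\delta<2\pi^2,\\0,&\delta\ge2\pi^2.\end{cases} \tag{31}$$

Both are derived from the bounds of Appendix B and the identity

$$\delta_n-n\bar\delta=-2\delta\sum_{j\ge1}\min(n,j)\,\rho(j). \tag{32}$$

**Weak friction.** At fixed $\theta$, Eq. (32) gives $|\delta_n-n\bar\delta|\le C\delta$. Let $L$ be a large integer. Eq. (B.4), with $B=C\delta$ and $N=\lfloor L/\bar\delta\rfloor$, gives $\limsup\Upsilon/\bar\delta\le1+3/L$. Eq. (B.2) and monotonicity give $\Upsilon\ge L^{-1}\Upsilon_{\rm MM}(L\bar\delta-C\delta)$, so $\liminf\Upsilon/\bar\delta\ge1-C/L$. Letting $L\to\infty$ proves Eq. (30).

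**Long memory.** As $\theta\to\infty$, Eq. (32) becomes a Riemann sum. Since $(1-2u^2)e^{-u^2}$ is the derivative of $ue^{-u^2}$, one finds, uniformly in $n$,

$$\delta_n=n\bar\delta+\delta\theta^2\big[1-e^{-n^2/\theta^2}+o(1)\big],\qquad\ln(1/\bar\delta)=\pi^2\theta^2[1+o(1)].$$

For $\delta<2\pi^2$, Eq. (B.4) with $N=\lfloor1/\bar\delta\rfloor$ and $B=\delta\theta^2[1+o(1)]$ gives the upper bound in Eq. (31). For larger $\delta$ it is just $\Upsilon\le1$.

For the lower bound take $L=\lceil\theta^2\rceil$. Then $\delta_{Ln}\ge n\bar\delta+B$ for $n\ge1$, with $B=\delta\theta^2[1-o(1)]$. By Eq. (B.2), $L\Upsilon$ is at least the depopulation factor of the sequence $W_n+X_n-X_0-B$ defined in Eq. (B.3). Fix $\eta>0$ and put $z=(1+\eta)\sqrt{2B\ln(1/\bar\delta)}$. Then

$$\sum_{n\ge1}\Pr\big[X_n>z+n\bar\delta/2\big]\le\frac{2B}{z\bar\delta}\,e^{-z^2/2B}\to0.$$

The sequence $\exp[(W_n+n\bar\delta/2)/2]$ is a martingale, so $\sup_n(W_n+n\bar\delta/2)$ exceeds $5$ with probability at most $e^{-5/2}$. Also $\Pr[e_0>5]=e^{-5}$. Thus, with probability at least $1/2$, one has $e_0+W_n+X_n\le z+10$ for all $n\ge1$. Since $X_0$ is independent of this event,

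$$\Upsilon\ge\frac1{2L}\Pr[X_0>z+10-B].$$

Evaluating the Gaussian tail and letting $\eta\to0$ completes the proof of Eq. (31).

### 4.4. Comparison with earlier formulas

In the limit of Sec. 4.3, PGH theory predicts $\Upsilon_{\rm MM}(\delta)$, which does not depend on $\theta$. Energy-diffusion theory [5] predicts $\bar\delta$.

Eq. (30) shows that the new factor joins the energy-diffusion result at weak friction. There $\bar\delta/\delta\approx0.74$ for $\theta=1/2$ and $\bar\delta/\delta\approx3.6\times10^{-3}$ for $\theta=1$. A Gaussian memory lasting one round trip thus makes the PGH value too large by a factor of about 280.

For fixed $0<\delta<2\pi^2$ and large $\theta$, Eq. (31) shows that both earlier formulas fail:

| Formula | $\lim\theta^{-2}\ln\kappa$ |
|---|---|
| PGH theory | $0$ |
| Energy diffusion | $-\pi^2$ |
| Eq. (12) | $-(\pi-\sqrt{\delta/2})^2$ |

Replacing $\delta$ by $\bar\delta$ in Eq. (10) does not repair this, since it again gives the exponent $-\pi^2$. Neither does adding the inverse rates of the two limiting regimes. The exponential suppression ends only at an energy loss of $2\pi^2T$ per isolated round trip, whereas the usual turnover occurs at a loss of order $T$.

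## 5. Conclusions

The high-barrier escape rate with memory is the product of the transition-state rate, the Grote–Hynes factor and the depopulation factor (11). The last factor depends on the energy lost in every number of consecutive round trips. For $C_1$ and $C_3$ it reduces to the Mel'nikov–Meshkov form. For the Gaussian correlation function $C_2$ it is a new turnover function, with the limits (30) and (31). This supplies the analytic treatment left open in Ref. [13].

The derivation assumes a parabolic barrier top, a thermally populated well and a correlation time bounded away from zero. The plateau is established up to a stretched-exponential time in the turnover regime, and up to a small power of $E_b/T$ at stronger coupling. No convergence rate is claimed in the turnover regime. The longest correlation time of Ref. [13] corresponds to $\theta\approx0.8$, but its barrier $E_b/T=2.5$ is too low for a quantitative test of an asymptotic formula. No simulations were performed here.

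## Appendix A. Correlations of the energy changes

Let $\phi=q_0*q_0>0$. This function and its first four derivatives decay exponentially, being convolutions of $q_0$, $\dot q_0$ and $\ddot q_0$. Two integrations by parts in Eq. (8) give $R=-\Gamma''*\phi/T$. Separating the contribution of the cusp,

$$R(t)=\frac{\Gamma_0}T\left[\frac{2|K'(0^+)|}\tau\,\phi(t)-\frac1{\tau^2}\int K''\Big(\frac{t-s}\tau\Big)\phi(s)\,ds\right]. \tag{A.1}$$

The quantity $TR(0)/\Gamma_0$ is continuous in $\tau$, and it is positive because $\tilde K>0$ away from zero. As $\tau\to\infty$, it behaves as a positive multiple of $\tau^{-1}$ for a cusp. For a smooth kernel $K''(0)<0$, and it behaves as a positive multiple of $\tau^{-2}$. It is therefore comparable to the respective power for all $\tau\ge\tau_{\min}$. Putting the derivatives on $\phi$ in Eq. (A.1) now gives Eq. (15).

For $\theta=0$, Eq. (16) follows from Eq. (15). For $\theta>0$ and a cusp, Eq. (A.1) gives $|R(t)|/R(0)\le C\phi(t)+C/\tau\to0$. For $\theta>0$ and a smooth kernel, Eq. (16) follows by dominated convergence.

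The eigenvalues of $R((i-j)p')$ lie in the range of the function $\sum_jR(jp')e^{{\rm i}jx}$. This is at most $C\delta$ by Eq. (15). For the lower bound, take any sequence $T\to0$ along which $\tau/P\to\theta$, $p'/P\to u$, and $x\in[-\pi,\pi]$ converges. By Eqs. (15) and (16), the function divided by $R(0)$ tends to $\sum_j\rho(ju)e^{{\rm i}jx}$. This limit is either $1$ or, by Poisson summation,

$$\frac{\theta}{u|K''(0)|}\sum_{j\in\mathbb Z}\nu_j^2\tilde K(\nu_j)>0,\qquad\nu_j=\frac\theta u(x+2\pi j).$$

Every such limit is positive, so compactness gives the uniform constant $c_0$.

## Appendix B. Properties of the depopulation factor

The representation and comparison below are known for Pickands constants [17,19]. Short proofs are included for completeness.

**Truncation.** Since $S_n$ has mean $-\delta_n$ and variance $2\delta_n$,

$$\Pr[e_0+S_n>0]=\langle\min(1,e^{S_n})\rangle={\rm erfc}\big(\sqrt{\delta_n}/2\big).$$

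Summing over $n>N$ gives Eq. (14).

**Representation by maxima.** Let $S_0=0$ and $M_N=\langle\max_{0\le n\le N}e^{S_n}\rangle$. Under the weight $e^{S_1}$, the Gaussian sequence $S_{n+1}-S_1$ has the original law of $S_n$. Hence

$$M_N-M_{N-1}=\Big\langle\big(1-\max_{1\le n\le N}e^{S_n}\big)_+\Big\rangle=\Upsilon_N.$$

As $M_0=1$ and $\Upsilon_N$ decreases to $\Upsilon$,

$$\Upsilon=\lim_{N\to\infty}\frac{M_N}N,\qquad\Upsilon\le\frac{M_N}{N+1}. \tag{B.1}$$

Keeping only every $L$-th term in the maximum gives

$$\Upsilon[(\delta_n)]\ge L^{-1}\,\Upsilon[(\delta_{Ln})]. \tag{B.2}$$

**Monotonicity.** For $\alpha>1$, the function $\Phi=(\sum_ie^{\alpha S_i})^{1/\alpha}$ satisfies $\sum_j\partial_i\partial_j\Phi=\partial_i\Phi$, and $\partial_i\partial_j\Phi\le0$ for $i\ne j$. Interpolate linearly, with parameter $s$, from one sequence of losses to a termwise larger one. Gaussian integration by parts yields

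$$\frac d{ds}\langle\Phi\rangle=-\sum_{i<j}\frac{d\delta_{j-i}}{ds}\,\langle\partial_i\partial_j\Phi\rangle\ge0.$$

Letting $\alpha\to\infty$ shows that $M_N$, and hence $\Upsilon$, cannot decrease.

**Independent round trips.** For $\delta_n=n\delta$ the sequence $S_n$ is a random walk. Spitzer's identity [20] states

$$\sum_{N\ge0}z^NM_N=\exp\sum_{n\ge1}\frac{z^n}n\langle\max(1,e^{S_n})\rangle.$$

Here $\langle\max(1,e^{S_n})\rangle=2-{\rm erfc}(\sqrt{n\delta}/2)$. Multiplying by $(1-z)^2$ and letting $z\to1$ gives Eq. (10).

**An upper bound.** Suppose $\delta_n\le n\bar\delta+B$ for $n\ge1$. The losses $n\bar\delta+B$ belong to the sequence

$$W_n+X_n-X_0-B\qquad(n\ge1). \tag{B.3}$$

Here $W_n$ is a Gaussian random walk with mean $-n\bar\delta$ and variance $2n\bar\delta$. The $X_n$ are centered Gaussians of variance $B$, independent of each other and of $W$. Shifting $X_0$ by $B$ shows that this sequence has $M_N=\langle\max_{0\le n\le N}e^{W_n+X_n-B/2}\rangle$.

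Embed $W_n$ in a Brownian motion with drift. The reflection principle gives

$$\Big\langle\max_{n\le N}e^{W_n}\Big\rangle\le1+\langle(e^{W_N}-1)_+\rangle+\langle(-W_N)_+\rangle\le3+N\bar\delta.$$

For $\alpha\ge1$, Jensen's inequality gives

$$\Big\langle\max_{n\le N}e^{X_n-B/2}\Big\rangle\le(N+1)^{1/\alpha}e^{(\alpha-1)B/2}.$$

Choose $\alpha^2=2\ln(N+1)/B$. Monotonicity and Eq. (B.1) then yield, whenever $\ln(N+1)\ge B/2$,

$$\Upsilon\le(3+N\bar\delta)\exp\Big[-\big(\sqrt{\ln(N+1)}-\sqrt{B/2}\big)^2\Big]. \tag{B.4}$$
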